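\documentclass[12pt,oneside]{amsart}
\usepackage{fullpage,amssymb,tabularx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EP}{\mathbf{EP}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\problem}[3]{\par\medskip\noindent
\begin{tabularx}{\textwidth}{@{}lX}\hline\hline
\multicolumn{2}{@{}l}{#1}\\ \textbf{In:}&#2\\ \textbf{Question:}&#3\\
\hline\hline\end{tabularx}\par\medskip}

\title{The endomorphism problem in two-generator free solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the endomorphism problem is undecidable in every non-abelian
free solvable group of derived length $d\ge3$, including the group of rank two.
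More precisely, for each $d\ge 3$ we construct one word $w(x_1,x_2)$ without
constants such that no algorithm decides, for a given element $g$,
whether the equation $w(x_1,x_2)=g$ has a solution.
For equations of this form, two variables is the smallest possible number.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be the free group of rank $r$ and let $F_r^{(d)}$ be the $d$th term
of its derived series, where $F_r^{(0)}=F_r$. The quotient
$S_{r,d}=F_r/F_r^{(d)}$ is the \emph{free solvable group} of rank $r$ and
derived length $d$. For $d=2$ it is the \emph{free metabelian group}.

A \emph{split equation} over a group $K$ has the form $w(x_1,\dots,x_k)=g$,
where $g\in K$ and the word $w$ contains variables only. A \emph{solution}
is a tuple of elements of $K$ on which $w$ takes the value $g$.
Such equations are closely tied to the following problem, also known as the
problem of \emph{endomorphic reducibility}.

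\problem{\textsc{Endomorphism problem for $K$} $(\EP(K))$.}
{Elements $w,g\in K$.}
{Does some endomorphism of $K$ send $w$ to $g$?}

\noindent
Every map from the free generators of $S_{r,d}$ to $S_{r,d}$ extends to an
endomorphism. Hence, $\EP(S_{r,d})$ is the solvability problem for split equations
in $r$ variables over $S_{r,d}$. Here the rank limits the number of variables,
so undecidability is harder to obtain when the rank is small.

\subsection{Equations in free solvable and related groups}

In free groups the endomorphism problem is decidable by G.~Makanin's
theorem \cite{Makanin}, and in rank two L.~Ciobanu \cite{Ciobanu} solved it in
polynomial time. V.~Roman'kov proved that the problem is undecidable in free
nilpotent groups of sufficiently large rank and class \cite{Romankov77} and in free
metabelian groups of sufficiently large rank \cite{Romankov79}.
Both proofs encode Hilbert's tenth problem, and the rank they require is governed by
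the size of a universal Diophantine equation. They leave the groups of small rank open.

Systems of equations are undecidable in all non-abelian free solvable groups,
see \cite{GMO}. On the other hand, these groups have decidable word, power, and
conjugacy problems \cite{RS,MRUV}, and orientable quadratic equations are
decidable in free metabelian groups \cite{LU}. We know of no earlier
result on the decidability of $\EP(S_{2,d})$ for $d\ge3$, or on arbitrary equations
in two variables over these groups.

\subsection{Our contribution}

We settle the endomorphism problem for derived length at least three in all ranks.

\begin{theorem}\label{th:main}
For every $d\ge3$ there is a word $w(x_1,x_2)\in F(x_1,x_2)$ such that,
for every $r\ge2$, the set
\[
\{\,g\in S_{r,d}\mid w(x_1,x_2)=g \text{ has a solution in } S_{r,d}\,\}
\]
is a complete recursively enumerable set. In particular, $\EP(S_{r,d})$
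is undecidable, even when the first input element is fixed.
\end{theorem}

Split equations in one variable are decidable (Proposition~\ref{pr:roots}), so the
number of variables cannot be reduced. The proof does not use Hilbert's tenth problem.
It says nothing about free metabelian groups, or about one-variable equations in which
constants are interleaved with the variable.

\subsection{Study of ideal membership and test elements}

Our proof connects two lines of work. The first is membership in one-sided ideals.
U.~Umirbaev \cite{Umirbaev} proved that subgroup membership is undecidable in free
solvable groups of derived length at least three, by simulating machines in finitely
generated one-sided ideals of group rings. Related undecidability results
for difference equations are in \cite{PSW}. A direct translation of ideal membership
into an equation uses one variable for each generator of the ideal. We have only two
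variables, and the two generators must be the Fox derivatives of a single word.
The main new step is to pack any finite list of difference relations into
these two derivatives (Sections~\ref{se:word} and~\ref{se:ideal}).

The second line concerns \emph{test elements}, that is, elements fixed by no
endomorphism other than automorphisms. Roman'kov \cite{Romankov01} and
E.~Timoshenko \cite{Timoshenko} showed that they exist in $S_{2,d}$.
We need a test element with two further properties, and we construct one
directly with the help of a theorem of A.~Shmel'kin \cite{Shmelkin}.

\subsection{Conventions and data representation}

Group elements are given as words in the free generators, and we use the same
letter for a word and for its images in quotients. Completeness refers to many-one
reductions. The word $w$ and all auxiliary objects used to define it depend only on $d$,
so they are finite data built into the reduction.

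\subsection{Outline}

Section~\ref{se:fox} recalls Fox derivatives and
Section~\ref{se:difference} encodes a Turing machine in an ideal of difference polynomials.
In Section~\ref{se:rigid} we find an element whose stabilizer in the endomorphism
monoid consists of inner automorphisms.
In Section~\ref{se:word} we define the word $w$, and
in Section~\ref{se:ideal} we study the right ideal generated by its derivatives.
Section~\ref{se:main} contains the proof of Theorem~\ref{th:main}.

\section{Preliminaries: Fox derivatives}\label{se:fox}

Let $F$ be a free group with a finite basis $X$, let $R$ be a normal subgroup,
and put $K=F/R$. The \emph{Fox derivatives} $\partial_x\colon F\to\Z K$, $x\in X$,
are defined by $\partial_x x=1$, by $\partial_x x'=0$ for $x'\in X\setminus\{x\}$, and by
\begin{equation}\label{eq:leibniz}
\partial_x(u_1u_2)=\partial_xu_1+u_1\,\partial_xu_2 .
\end{equation}
Write $\partial u=(\partial_xu)_{x\in X}\in(\Z K)^X$. In $\Z K$ we have \cite{Fox}
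\begin{equation}\label{eq:fundamental}
u-1=\sum_{x\in X}\partial_xu\cdot(x-1).
\end{equation}

The Cayley graph of $K$ has an edge $(g,x)$ from $g$ to $gx$ for all $g\in K$ and $x\in X$.
We identify $(\Z K)^X$ with the group of its integral $1$-chains. Then $\partial u$ is the
chain of the path that starts at $1$ and is labeled by $u$. Each occurrence of $x^{\pm1}$ in $u$
contributes to $\partial_x u$ one term $\pm g$, where $(g,x)$ is the edge being crossed.
The \emph{cycles} are the vectors $(p_x)$ with $\sum p_x(x-1)=0$.

The abelian group $R/R'$ is a left $\Z K$-module, with $g\cdot\nu=g\nu g^{-1}$.

\begin{theorem}[Magnus \cite{Magnus}, see also \cite{Fox,MRUV}]\label{th:magnus}
We have $\partial u_1=\partial u_2$ if and only if $u_1=u_2$ in $F/R'$.
The map $\partial$ is an isomorphism of $\Z K$-modules from $R/R'$ onto the module of cycles.
\end{theorem}

\begin{lemma}\label{le:substitution}
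Let $\varphi$ be an endomorphism of $F/R'$ with $\varphi(x)=\nu_xx$, where $\nu_x\in R/R'$
for $x\in X$. Then for every $u\in F$
\[
\varphi(u)=\Bigl(\sum_{x\in X}\partial_xu\cdot\nu_x\Bigr)u .
\]
\end{lemma}

\begin{proof}
The formula holds for $u=x^{\pm1}$, because $\partial_x(x^{-1})=-x^{-1}$.
It passes to products by \eqref{eq:leibniz}, since
$(\nu_1u_1)(\nu_2u_2)=(\nu_1+u_1\cdot\nu_2)u_1u_2$.
\end{proof}

\begin{lemma}\label{le:lift}
Let $\varepsilon$ be an edge lying on a simple cycle of the Cayley graph of $K$.
Suppose that $\nu\in R/R'$ and that $\varepsilon$ has coefficient $\eta\in\{0,1,-1\}$ in $\partial\nu$.
Then $\nu$ is represented by a word whose path crosses $\varepsilon$ exactly $|\eta|$ times,
counting both directions.
\end{lemma}

\begin{proof}
The graph remains connected when $\varepsilon$ is removed. So there is a closed path at $1$
that crosses $\varepsilon$ exactly $|\eta|$ times, in the direction given by the sign of $\eta$.
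Let $u_1$ be its label. The cycle $\partial\nu-\partial u_1$ avoids $\varepsilon$, so it is the chain of a
closed path at $1$ that avoids $\varepsilon$. If $u_2$ is the label of that path, then
$u_1u_2$ represents $\nu$ by Theorem~\ref{th:magnus}.
\end{proof}

We use two known facts about free solvable groups. These groups are torsion-free, so the next theorem
applies to them.

\begin{theorem}[{\cite{KLM}}]\label{th:ore}
If $K$ is a torsion-free solvable group, then $\Z K$ has no zero divisors, and for all
$p,q\in\Z K$ with $q\ne0$ there are $\lambda,\mu\in\Z K$ with $\lambda\ne0$ and $\lambda p=\mu q$.
\end{theorem}

\begin{theorem}[Shmel'kin \cite{Shmelkin}]\label{th:shmelkin}
Let $r,k\ge2$. An automorphism of $S_{r,k}$ that fixes $S_{r,k}^{(k-1)}$ pointwise
is conjugation by an element of $S_{r,k}^{(k-1)}$.
\end{theorem}

\section{Preliminaries: difference polynomials}\label{se:difference}

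This section adapts Post's encoding of Turing machines \cite{Post} to commuting variables.
The argument is standard, and we include it to have the exact statement that we need.

Consider a deterministic Turing machine whose tape is infinite to the right. It has a set of states
$\mathcal Q$, a halting state $q_{\rm h}$, and a tape alphabet $\Theta$ with a blank $\square$.
For each $q\ne q_{\rm h}$ and $\theta\in\Theta$ it has one instruction
$(q,\theta)\to(q',\theta',\delta)$, where $\delta=\pm1$.

A \emph{configuration} is a triple $C=(q,i,\theta_0\dots\theta_{l-1})$ with
$q\in\mathcal Q$, $i\in\Z$, $l\ge0$, and $\theta_j\in\Theta$. It has a \emph{successor}
exactly when $q\ne q_{\rm h}$ and $0\le i\le l$. The successor is obtained by executing the
instruction for $(q,\theta_i)$ if $i<l$, and by appending a blank to the tape if $i=l$.
We say that $C$ \emph{halts} if its sequence of successors, starting with $C$ itself,
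reaches the state $q_{\rm h}$. We fix a machine whose halting configurations form a
complete recursively enumerable set.

Let $\mathcal Z=\mathcal Q\sqcup\Theta\sqcup\{\#\}$. The ring of
\emph{difference polynomials}
\[
P=\Z[X_{\zeta,i}\mid \zeta\in\mathcal Z,\ i\in\Z]
\]
has the shift automorphism $\sigma(X_{\zeta,i})=X_{\zeta,i+1}$. Encode $C$ by the monomial
\[
f_C=X_{q,i}\,X_{\#,l}\prod_{j=0}^{l-1}X_{\theta_j,j}.
\]
Let $\rho_1,\dots,\rho_\ell$ be the following polynomials:
\begin{itemize}
\item $X_{q,0}X_{\theta,0}-X_{q',\delta}X_{\theta',0}$ for each instruction
$(q,\theta)\to(q',\theta',\delta)$,
\item $X_{q,0}X_{\#,0}-X_{q,0}X_{\square,0}X_{\#,1}$ for each $q\ne q_{\rm h}$,
\item $X_{q_{\rm h},0}$.
\end{itemize}
Let $\fa$ be the ideal of $P$ generated by all $\sigma^i(\rho_j)$, where $i\in\Z$.

\begin{proposition}\label{pr:machine}
If $C$ halts, then $f_C\in\fa$. Otherwise $f_C\notin\Q\fa$.
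\end{proposition}

\begin{proof}
If $C'$ is the successor of $C$, then $f_C-f_{C'}\in\fa$. Also, $f_C\in\fa$ when $C$ has
state $q_{\rm h}$. This gives the first claim.

For the second, define a linear functional on $\Q\otimes P$ that equals $1$ on $f_C$ for every
non-halting $C$ and equals $0$ on all other monomials. It vanishes on all multiples of
$X_{q_{\rm h},i}$. Let $f_1-f_2$ be a monomial multiple of a shift of one of the listed binomials.
Inspection of the two types shows that $f_1$ encodes a configuration if and only if $f_2$ does,
and in that case the second configuration is the successor of the first. Then both halt or neither
does. So the functional vanishes on $f_1-f_2$, and hence on $\Q\fa$.
\end{proof}

Group rings lead to Laurent polynomials, so we embed $P$ in
$\Q[Y_{\zeta,i}^{\pm1}\mid\zeta\in\mathcal Z,\ i\in\Z]$ by $X_{\zeta,i}=Y_{\zeta,i}+Y_{\zeta,i}^{-1}$.
Let $B$ be the quotient of this Laurent ring by the ideal generated by $\fa$.
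The shift $\sigma(Y_{\zeta,i})=Y_{\zeta,i+1}$ induces an automorphism of $B$.

\begin{corollary}\label{co:B}
If $C$ does not halt, then $f_C\ne0$ in $B$.
\end{corollary}

\begin{proof}
The Laurent ring is a free $(\Q\otimes P)$-module on the squarefree monomials
in the variables $Y_{\zeta,i}$, one of which is $1$. Hence, $(\Q\otimes P)/\Q\fa$ embeds in $B$.
\end{proof}

\section{A rigid element}\label{se:rigid}

From now on $d\ge3$ is fixed and $F=F(a,b)$. Put
\[
G=F/F^{(d-2)},\qquad H=F/F^{(d-1)},\qquad S=F/F^{(d)},
\]
and let $M=\ker(H\to G)$ and $N=\ker(S\to H)$. Then $M$ is a $\Z G$-module and $N$ is a $\Z H$-module.
The exponent sums $|g|_a$ and $|g|_b$ are well defined for $g\in G$.

In this section $M$ is written additively and is identified with the module of cycles in the
Cayley graph of $G$. By Theorem~\ref{th:ore} it is a torsion-free $\Z G$-module.
Let $\norm{\cdot}$ be the sum of the absolute values of the coefficients of a chain.
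This norm is invariant under $G$.

Since $G$ is not free, its Cayley graph contains a simple cycle. Let $z\in M$ be its chain,
and define
\[
L=\norm z,\qquad k=3L+1,\qquad v=(k^2-ka-b)\cdot z\in M .
\]

\begin{proposition}\label{pr:rigid}
Every endomorphism $\psi$ of $H$ with $\psi(v)=v$ is conjugation by an element of $M$.
\end{proposition}

\begin{proof}
The subgroup $M$ is fully invariant, so $\psi$ induces an endomorphism of $G$. Let it send $a$ to $\alpha$
and $b$ to $\beta$, and put $z'=\psi(z)\in M$. The assumption reads
\begin{equation}\label{eq:rigid}
(k^2-k\alpha-\beta)\cdot z'=(k^2-ka-b)\cdot z .
\end{equation}
Taking norms gives $(k^2-k-1)\norm{z'}\le(k^2+k+1)L$. Since $k\ge4$, we get $\norm{z'}\le2L$.
Rewrite \eqref{eq:rigid} as
\[
k^2(z-z')=k(a\cdot z-\alpha\cdot z')+(b\cdot z-\beta\cdot z').
\]
The right-hand side has norm at most $3L(k+1)=k^2-1$. Therefore, $z'=z$ and
\[
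k(a\cdot z-\alpha\cdot z)=\beta\cdot z-b\cdot z.
\]
Now the right-hand side has norm at most $2L<k$, so both sides vanish. As $M$ is torsion-free,
$\alpha=a$ and $\beta=b$.

Thus, $\psi$ induces the identity on $G$, and its restriction to $M$ is a $\Z G$-linear map that fixes $z$.
A cycle $(p_a,p_b)$ is determined by $p_a$, because $p_b(b-1)=-p_a(a-1)$.
Applying Theorem~\ref{th:ore} to first coordinates, for every $\nu\in M$ we find
$\lambda\ne0$ and $\mu$ with $\lambda\cdot\nu=\mu\cdot z$. Then $\lambda\cdot(\psi(\nu)-\nu)=0$,
and so $\psi(\nu)=\nu$. Being the identity on $M$ and on $H/M$, the map $\psi$ is an automorphism.
Theorem~\ref{th:shmelkin} completes the proof.
\end{proof}

For $g\in G$ write $v_g=g\cdot v\in M$.

\begin{lemma}\label{le:edge}
There are an edge $\varepsilon$, an element $s\in G\setminus\{1\}$, and words $u,u'\in F$ such that
\begin{itemize}
\item $u=v$ and $u'=v_s$ in $H$,
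\item in the Cayley graph of $G$, the path of $u$ crosses $\varepsilon$ exactly once and the path of $u'$
does not cross it.
\end{itemize}
\end{lemma}

\begin{proof}
Call $|g|_b$ the height of an edge $(g,x)$. Take an edge of $z$ of maximal height and let
$\varepsilon$ be its translate by $b$. Then $\varepsilon$ lies on the simple cycle $b\cdot z$ and is higher
than all edges of $z$ and $a\cdot z$. So its coefficient in $v$ is $\pm1$.
If $s$ is a large power of $b$, then its coefficient in $v_s$ is $0$.
Apply Lemma~\ref{le:lift} to $v$ and to $v_s$.
\end{proof}

We fix these objects and write $\varepsilon=(g_0,\xi)$, where $g_0\in G$ and $\xi\in\{a,b\}$.

\section{Construction of the word $w$}\label{se:word}

In the rest of the paper Fox derivatives take values in $\Z H$, and $M$ is written multiplicatively, so that
$\Z M$ is a commutative subring of $\Z H$. If $h\in H$ has image $\gamma$ in $G$, then
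\begin{equation}\label{eq:conj}
h\,v_g=v_{\gamma g}\,h\qquad(g\in G).
\end{equation}
An element of $\Z H$ \emph{lies over} a set $U\subseteq G$ if all group elements
occurring in it map into $U$. Its \emph{part over} $U$ is the sum of its terms that lie over $U$.

\subsection{A commutator with one marked term}

Let $c=u'uu'^{-1}u^{-1}\in S$. Since $M$ is abelian, $c\in N$, and \eqref{eq:leibniz} gives
\begin{equation}\label{eq:dc}
\partial c=(1-v)\,\partial u'+(v_s-1)\,\partial u .
\end{equation}
By Lemma~\ref{le:edge}, the part of $\partial_\xi u$ over $g_0$ is a single term $\pm h_0$ with $h_0\in H$,
and the part of $\partial_\xi u'$ over $g_0$ is zero. Hence,
\begin{equation}\label{eq:marked}
\text{the part of $\partial_\xi c$ over $g_0$ is }\ \pm(v_s-1)h_0 .
\end{equation}

Let $\Omega\subset G$ consist of $1$, $s$, and all vertices on the paths of $u$ and $u'$.
It contains $g_0$, and the coordinates of $\partial u$, $\partial u'$, and $\partial c$ lie over $\Omega$.
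Choose an integer $m$ with $m>2|\,|g|_a|$ and $m>2|\,|g|_b|$ for all $g\in\Omega$, and put
\[
t=a^m,\qquad y=b^m,\qquad T=\langle t\rangle\le G .
\]

\begin{lemma}\label{le:cosets}
The cosets $Ty^jg$, where $j\in\Z$ and $g\in\Omega$, are pairwise distinct.
\end{lemma}

\begin{proof}
Suppose that $t^iy^jg=y^{j'}g'$ with $g,g'\in\Omega$. Comparing exponent sums gives $i=0$ and $j=j'$.
Then $g=g'$.
\end{proof}

\subsection{The list of relations}

Recall that $\ell$ is the number of polynomials $\rho_j$. Let $n=\ell+3$ and define the finite sets
\begin{align*}
\Omega_n&=\{\,t^iy^jg\mid i\in\{0,1\},\ 0\le j\le n,\ g\in\Omega\,\},\\
\Gamma&=\{\,\gamma\gamma'^{-1}\mid\gamma,\gamma'\in\Omega_n\,\}\setminus T .
\end{align*}
Put
\[
J_0=\prod_{\gamma\in\Gamma}(v_\gamma-1),\qquad J=J_0^2 .
\]
Number the letters of $\mathcal Z$ as $1,2,\dots,|\mathcal Z|$ and define a ring homomorphism
$\iota\colon P\to\Z M$ by
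\[
\iota(X_{\zeta,i})=v_\gamma+v_\gamma^{-1},\qquad\text{where }\gamma=t^iy^{n+1+\zeta}.
\]
By \eqref{eq:conj}, $\iota(\sigma f)=t\,\iota(f)\,t^{-1}$ for all $f\in P$.
Finally, define $A_1,\dots,A_n\in\Z H$ by
\[
A_1=t-1,\qquad A_2=tJt^{-1}-1,\qquad A_3=t^{-1}Jt-1,\qquad A_{3+j}=\iota(\rho_j)\quad(1\le j\le\ell).
\]
Each $A_j$ lies over $\{1,t\}$, and $A_2,\dots,A_n\in\Z M$.

The set $\Gamma$ depends on the length $n$ of this list, but not on its entries.
So the definition is not circular. The factor $J$ will appear when we separate the $A_j$ from
one another, and $A_2$ and $A_3$ are included to make that factor harmless.

\subsection{The word and its derivatives}

Using the $\Z H$-module structure of $N$, define
\begin{equation}\label{eq:w}
w=\Bigl(\bigl(-1+\textstyle\sum_{j=1}^nA_jy^j\bigr)\cdot c\Bigr)\,u\ \in S .
\end{equation}
We also write $w(a,b)$ for a word representing this element. The image of $w$ in $H$ is $v$.
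By \eqref{eq:dc},
\begin{equation}\label{eq:dw}
\partial w=(2-v_s)\,\partial u+(v-1)\,\partial u'+\sum_{j=1}^nA_jy^j\,\partial c .
\end{equation}

\begin{lemma}\label{le:parts}
The element $\partial_\xi w$ lies over $\Omega_n$. For $1\le j\le n$ its part over $Ty^jg_0$ is
\[
\pm A_j\,(v_{y^js}-1)\,y^jh_0 .
\]
\end{lemma}

\begin{proof}
The first two summands of \eqref{eq:dw} lie over $\Omega$, and $A_jy^j\partial_\xi c$ lies over
$y^j\Omega\cup ty^j\Omega$. By Lemma~\ref{le:cosets}, the part over $Ty^jg_0$ is
$A_jy^j$ times the part of $\partial_\xi c$ over $g_0$. Now use \eqref{eq:marked} and \eqref{eq:conj}.
\end{proof}

\section{The right ideal generated by the derivatives of $w$}\label{se:ideal}

Let
\[
I=\partial_aw\cdot\Z H+\partial_bw\cdot\Z H .
\]
We show that $J\iota(f_C)\in I$ if and only if $C$ halts.

\subsection{Elements that belong to the ideal}

By \eqref{eq:fundamental} we have $v-1\in I$. This relation allows us to split $\partial_\xi w$
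into its parts.

\begin{lemma}\label{le:separate}
$A_jJ\in I$ for every $1\le j\le n$.
\end{lemma}

\begin{proof}
Let $\gamma=y^jg_0\in\Omega_n$ and $h_j=y^jh_0\in H$. By Lemma~\ref{le:parts},
\[
\partial_\xi w\cdot h_j^{-1}=\pm A_j(v_{y^js}-1)+D,
\]
where every group element $h$ occurring in $D$ has image $\gamma'\gamma^{-1}$ in $G$ for some
$\gamma'\in\Omega_n\setminus T\gamma$. For such $h$ we have $\gamma\gamma'^{-1}\in\Gamma$, and by \eqref{eq:conj}
\[
h\,(v_{\gamma\gamma'^{-1}}-1)=(v-1)\,h\in I .
\]
The factors of $J_0$ commute, so $hJ_0\in I$. Hence, $DJ_0\in I$, and therefore
\[
A_j(v_{y^js}-1)J_0\in I.
\]
Both $y^js$ and $1$ belong to $\Omega_n$, and $y^js\notin T$ by Lemma~\ref{le:cosets}.
So $v_{y^js}-1$ is one of the factors of $J_0$. Multiplying on the right by the other factors
gives $A_jJ\in I$.
\end{proof}

\begin{proposition}\label{pr:in}
$J\iota(f)\in I$ for every $f\in\fa$.
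\end{proposition}

\begin{proof}
Let $\bar e$ be the class of $1$ in the right module $\Z H/I$, and put $e'=\bar eJ$.
By Lemma~\ref{le:separate} and commutativity of $\Z M$,
\[
\bar e\,tJ=e',\qquad e'A_j=0\quad(2\le j\le n).
\]
In particular, $e'J^+=e'J^-=e'$, where $J^+=tJt^{-1}$ and $J^-=t^{-1}Jt$. Therefore,
\[
e't=e'J^+t=\bar e\,JJ^+t=\bar e\,tJ^-J=(\bar e\,tJ)J^-=e'J^-=e' .
\]
It follows that the annihilator of $e'$ in $\Z M$ is an ideal invariant under conjugation by
$t$ and $t^{-1}$. It contains each $\iota(\rho_j)$, and so it contains $\iota(\fa)$.
\end{proof}

\subsection{A module that detects the other configurations}

Let $M_0\le M$ be generated by all $v_g$, where $g\in G$. Since $M$ is a torsion-free $\Z G$-module,
these elements form a basis of the free abelian group $M_0$. The subgroup $W=M_0\langle t\rangle$ of $H$ is
the semidirect product $M_0\rtimes\langle t\rangle$, and it contains the supports of $J$, of all $A_j$, and of
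all $\iota(f)$. Define a ring homomorphism $\pi\colon\Z M_0\to B$ by
\[
\pi(v_g)=
\begin{cases}
1&\text{if }g\in T,\\
Y_{\zeta,i}&\text{if }g=t^iy^{n+1+\zeta}\text{ with }\zeta\in\mathcal Z,\ i\in\Z,\\
2&\text{otherwise.}
\end{cases}
\]
All these values are units of $B$, and $\pi(tpt^{-1})=\sigma\pi(p)$ for $p\in\Z M_0$.
The elements $g$ in the second case have $|g|_b\ge(n+2)m$. The elements of $\Gamma\cup\{s,y^{n+1}s\}$
have smaller exponent sum in $b$ and do not belong to $T$. Hence,
\begin{equation}\label{eq:pi}
\pi(J)=1,\qquad \pi(v_s)=\pi(v_{y^{n+1}s})=2,\qquad \pi(\iota(f))=f\quad(f\in P).
\end{equation}

The rules $\beta\cdot p=\beta\,\pi(p)$ and $\beta\cdot t=\sigma^{-1}(\beta)$, for $\beta\in B$ and $p\in\Z M_0$,
make $B$ a right $\Z W$-module. Consider the induced right $\Z H$-module and its element
\[
E=B\otimes_{\Z W}\Z H,\qquad e=1\otimes1 .
\]

\begin{proposition}\label{pr:module}
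The following holds.
\begin{itemize}
\item[(a)] $eI=0$.
\item[(b)] If $C$ does not halt, then $eJ\iota(f_C)\ne0$.
\item[(c)] If $D\in\Z H$ and $eD=0$, then $e$ annihilates the part of $D$ over each coset $Tg$.
\end{itemize}
\end{proposition}

\begin{proof}
By the definition of $\pi$ and by \eqref{eq:pi}, the element $e$ is annihilated by $v-1$, by $2-v_s$, and by
every $A_j$. So (a) follows from \eqref{eq:dw}.

As an abelian group, $E$ is the direct sum of copies $B\otimes h$ of $B$, one for each coset $Wh$ in $H$.
Thus, (b) follows from \eqref{eq:pi} and Corollary~\ref{co:B}. The image of $W$ in $G$ is $T$, so each coset $Wh$ lies
over a single coset of $T$. This gives (c).
\end{proof}

\section{The endomorphism problem is undecidable}\label{se:main}

For a configuration $C$ define
\[
g_C=\bigl(J\iota(f_C)\,y^{n+1}\cdot c\bigr)\,w\ \in S .
\]
A word representing $g_C$ is computable from $C$.

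\begin{proposition}\label{pr:complete}
If $C$ halts, then some endomorphism of $S$ sends $w$ to $g_C$.
\end{proposition}

\begin{proof}
By Propositions~\ref{pr:machine} and~\ref{pr:in}, there are $p_a,p_b\in\Z H$ with
\[
J\iota(f_C)=\partial_aw\cdot p_a+\partial_bw\cdot p_b.
\]
Define an endomorphism $\varphi$ by $\varphi(x)=(p_xy^{n+1}\cdot c)\,x$ for $x\in\{a,b\}$.
Then $\varphi(w)=g_C$ by Lemma~\ref{le:substitution}.
\end{proof}

\begin{proposition}\label{pr:sound}
If some endomorphism of $S$ sends $w$ to $g_C$, then $C$ halts.
\end{proposition}

\begin{proof}
Suppose that $\varphi(w)=g_C$. Both $w$ and $g_C$ have image $v$ in $H$. By Proposition~\ref{pr:rigid},
$\varphi$ induces on $H$ a map $x\mapsto hxh^{-1}$ with $h\in M$. Choose a preimage $\hat h\in S$ of $h$.
The endomorphism $x\mapsto\hat h^{-1}\varphi(x)\hat h$ of $S$ induces the identity on $H$.
By Lemma~\ref{le:substitution}, there are $\nu_a,\nu_b\in N$ such that
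\[
\hat h^{-1}g_C\hat h=(\partial_aw\cdot\nu_a+\partial_bw\cdot\nu_b)\,w .
\]
Apply $\partial_\xi$ to both sides:
\[
h^{-1}\partial_\xi g_C+h^{-1}(v-1)\,\partial_\xi\hat h
=\partial_aw\cdot\partial_\xi\nu_a+\partial_bw\cdot\partial_\xi\nu_b+\partial_\xi w .
\]
The right-hand side belongs to $I$. So does the second summand on the left, because $h$ commutes with $v$.
Hence, by Proposition~\ref{pr:module}(a), $e$ annihilates
\[
h^{-1}\partial_\xi g_C=h^{-1}J\iota(f_C)\,y^{n+1}\partial_\xi c+h^{-1}\partial_\xi w .
\]

Consider the part of this element over $Ty^{n+1}g_0$. Note that $h$ maps to $1$ in $G$. The last summand lies
over $\Omega_n$, so it contributes nothing by Lemma~\ref{le:cosets}. By the same lemma and \eqref{eq:marked},
the part equals
\[
\pm(v_{y^{n+1}s}-1)\,J\iota(f_C)\,h^{-1}y^{n+1}h_0 .
\]
By Proposition~\ref{pr:module}(c), it is annihilated by $e$. We have $e(v_{y^{n+1}s}-1)=e$ by \eqref{eq:pi},
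and $h^{-1}y^{n+1}h_0$ is a unit. Therefore, $eJ\iota(f_C)=0$, and $C$ halts by Proposition~\ref{pr:module}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $w(x_1,x_2)$ be obtained from $w(a,b)$ by renaming the letters.
By Propositions~\ref{pr:complete} and~\ref{pr:sound}, the equation $w(x_1,x_2)=g_C$ has a solution in
$S=S_{2,d}$ if and only if $C$ halts. For $r\ge2$ the group $S_{2,d}$ is a retract of $S_{r,d}$, so this equation has
a solution in $S_{r,d}$ if and only if it has one in $S_{2,d}$. Thus, the halting problem of our machine reduces to
the set in the theorem. That set is recursively enumerable because the word problem in $S_{r,d}$ is decidable.
It is also the set of all images of $w(a,b)$ under endomorphisms of $S_{r,d}$, where $a$ and $b$ are two of the
free generators.
\end{proof}

We end with the case of one variable, which is a routine consequence of known results.

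\begin{proposition}\label{pr:roots}
There is an algorithm that, given $k\in\Z$ and $g\in S_{r,d}$, decides whether $x^k=g$ has a solution in $S_{r,d}$.
\end{proposition}

\begin{proof}
We may assume that $k\ge1$. We use induction on $d$, the abelian case being clear.
Put $K=S_{r,d-1}$. If the image of $g$ has no $k$th root in $K$, the answer is negative.
Otherwise, find by enumeration a word $x_0$ with $x_0^k=g$ in $K$. Roots in $K$ are unique because $K$ is
residually torsion-free nilpotent \cite{Gruenberg}. So every solution has the form $\nu x_0$ with $\nu\in\ker(S_{r,d}\to K)$,
and the equation becomes
\[
\lambda\cdot\nu=gx_0^{-k},\qquad\text{where }\lambda=1+x_0+\dots+x_0^{k-1}\in\Z K .
\]
By Theorems~\ref{th:magnus} and~\ref{th:ore}, it has a solution if and only if every Fox derivative of $gx_0^{-k}$
belongs to $\lambda\,\Z K$. The power problem in $K$ is decidable \cite{RS}, so we can split each derivative
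along the cosets of $\langle x_0\rangle$. On each coset it remains to test divisibility by $\lambda$ in
$\Z\langle x_0\rangle$, which is either $\Z$ or a ring of Laurent polynomials in one variable.
\end{proof}

\end{document}
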